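\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathcal H}
\newcommand{\Ho}{\mathcal H_{-1}(n)}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Sch}{\mathcal S}
\newcommand{\OC}{O\mathcal C}
\newcommand{\opol}{\mathrm{OPol}}
\newcommand{\osym}{\mathrm O\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\asc}{asc}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
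\numberwithin{equation}{section}

\title{Odd Garsia--Procesi modules and their Specht filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every partition $\lambda$ we construct a graded module over the Hecke algebra at $q=-1$ that is an odd analog of the cohomology of the Springer variety $X^\lambda$. It is a quotient of the skew polynomial ring, it is free over $\Z$ on the Garsia--Procesi monomials, and each graded component has an integral Specht filtration with Kostka--Foulkes multiplicities. It equals the module of Lauda and Russell exactly when $\lambda_3\le 1$. For all other partitions we show that their module has torsion, does not inherit the Hecke action, and is too small in top degree to be the Specht module.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda$ be a partition of $n$ with $h(\lambda)$ nonzero parts. Inside the variety $X$ of complete flags in $\mathbb C^n$, the flags stable under a nilpotent matrix of Jordan type $\lambda$ form the Springer variety $X^\lambda$. Put
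\[
d_\lambda(m)=\sum_j\min(\lambda_j,m)-m=\lambda'_1+\dots+\lambda'_m-m\qquad(0\le m\le n).
\]
The integral cohomology $H(X^\lambda)$ is the quotient of $\Z[x_1,\dots,x_n]$ by the Tanisaki ideal. This ideal is generated by the elementary symmetric polynomials of degree $r>d_\lambda(n-|S|)$ in subsets $S$ of the variables \cite{DP,Tan}; see \cite{AH} for integer coefficients. We halve cohomological degrees, so that $\deg x_i=1$. The following facts are classical \cite{DP,GP,HS}.
\begin{enumerate}
\item $H(X^\lambda)$ has an explicit basis of monomials $x^a$, $a\in\B(\lambda)$.
\item It is a graded $S_n$-module quotient of $H(X)$.
\item Over $\Q$, the graded multiplicity of the irreducible module labeled by $\mu$ is the modified Kostka--Foulkes polynomial
$\widetilde K_{\mu\lambda}(t)=t^{n(\lambda)}K_{\mu\lambda}(t^{-1})$, where $n(\lambda)=\sum_j(j-1)\lambda_j$. In particular, the top degree $n(\lambda)$ carries the irreducible module labeled by $\lambda$.
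\end{enumerate}

In the odd theory of Ellis, Khovanov and Lauda \cite{EK,EKL}, polynomials are replaced by the ring $\opol_n$ in which distinct variables anticommute. Lauda and Russell \cite{LR} found an action of the Hecke algebra $\Ho$ on $\opol_n$, together with a set $\OC_\lambda$ of odd analogs of Tanisaki's generators. They defined
\[
OI_\lambda=\opol_n\cdot\OC_\lambda,\qquad OH(X^\lambda)=\opol_n/OI_\lambda .
\]
Their main theorem states that, over a field, the top degree of $OH(X^\lambda)$ is the Specht module of $\Ho$ labeled by $\lambda$. Later work has concentrated on two-row partitions. There $OH(X^\lambda)$ is the odd center of an odd arc algebra and the cohomology ring of a real Springer fiber \cite{NV,ENW}.

This article determines the Hecke module structure in all degrees and over $\Z$. For general $\lambda$ this requires a change in the definition, because the theorem of \cite{LR} fails as soon as $\lambda$ contains $(2,2,2)$. We keep the generators and change the ring that acts on them. Let $\A_n$ be the ring of operators on $\opol_n$ generated by $\Ho$ and left multiplication by the single variable $x_1$. Define the \emph{odd Garsia--Procesi module} by
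\[
OJ_\lambda=\A_n\cdot\OC_\lambda,\qquad OR_\lambda=\opol_n/OJ_\lambda .
\]
In the even theory the two constructions agree, since every variable is conjugate to $x_1$ under $S_n$. Write $S^\mu$ for the Specht module of $\Ho$ over $\Z$.

\begin{thmA}
Let $\lambda$ be any partition of $n$.
\begin{enumerate}
\item $OR_\lambda$ is a free abelian group with basis $x^a$, $a\in\B(\lambda)$. Its reduction modulo two is the graded $\F_2S_n$-module $H(X^\lambda)\otimes\F_2$.
\item $OR_{(1^n)}=OH(X)$, and there is a surjection of graded $\Ho$-modules $OR_\lambda\to OR_\mu$ whenever $\lambda\trianglelefteq\mu$.
\item For every $k$, the degree $k$ component of $OR_\lambda$ has a filtration by Specht modules over $\Z$. The number of factors $S^\mu$ in it is the coefficient of $t^k$ in $\widetilde K_{\mu\lambda}(t)$.
\item The top component of $OR_\lambda$ is isomorphic to $S^\lambda$ over $\Z$. The standard generator of $S^\lambda$ corresponds to the monomial $m^\lambda$ of the row-filled tableau.
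\end{enumerate}
\end{thmA}

All of these statements survive base change to any commutative ring. Summing over $k$, the Specht factors of $OR_\lambda$ are those of the permutation module $M^\lambda$. The two modules need not be isomorphic: $T_1$ acts trivially on $OR_{(1,1)}$ but not on $M^{(1,1)}$.

\begin{thmB}
The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\lambda_3\le1$;
\item[(b)] $OI_\lambda$ is stable under $\Ho$;
\item[(c)] $OI_\lambda=OJ_\lambda$;
\item[(d)] $OH(X^\lambda)$ is torsion-free.
\end{enumerate}
If $\lambda_3\ge2$ and $\F$ is a field of characteristic other than two, then the top component of $OH(X^\lambda)\otimes\F$ has dimension strictly less than the rank of $S^\lambda$.
\end{thmB}

So Theorem~A extends the main theorem of \cite{LR} to all degrees wherever that theorem holds, and replaces it elsewhere. The two-row results of \cite{NV,ENW} are not affected. The smallest counterexample is a short calculation, given in Example~\ref{ex-222}. When $\lambda_3\ge2$ the module $OR_\lambda$ is not a module over $\opol_n$, and Corollary~\ref{cor-nogo} explains in what sense this is unavoidable.

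The closest even result is due to Blasiak \cite{Bl}. He deformed $H(X^\lambda)$ to a module over the positive part of the affine Hecke algebra, with a Kazhdan--Lusztig basis whose cells are indexed by catabolizable tableaux. Our ring $\A_n$ plays the role of his algebra. His proof uses the positivity of the canonical basis, and we know of no such basis for $\A_n$. A phenomenon similar to Theorem~B was found by Huang \cite{Hu}: the even Tanisaki ideal is stable under the $0$-Hecke algebra only for hooks.

Our spanning argument is that of Tanisaki and Garsia--Procesi, as in \cite{LR}. For linear independence we deform one row of $\lambda$ at a time. This is a variant of the orbit method of \cite{GP}, and its main step is to show that $\A_n$ acts on the deformation (Proposition~\ref{prop-stable}). The Specht filtrations then come from a criterion that only asks for a basis compatible with the fixed vectors of the generators $T_i$ (Proposition~\ref{prop-criterion}).

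\section{The Hecke action on skew polynomials}

\subsection{Reminders from the odd theory}

Write $[n]=\{1,\dots,n\}$. The ring $\opol_n$ is generated over $\Z$ by $x_1,\dots,x_n$, with $x_ix_j=-x_jx_i$ for $i\ne j$. It is a domain, with basis $x^a=x_1^{a_1}\cdots x_n^{a_n}$. We declare $x^a<x^b$ if $a_j<b_j$ at the largest index $j$ where $a$ and $b$ differ. This order is compatible with multiplication.

Let $f\mapsto\bar f$ be the automorphism that negates every variable, and let $s_i$ be the automorphism $x_j\mapsto-x_{s_i(j)}$. The odd divided difference operators are determined by
\[
\partial_ix_i=\partial_ix_{i+1}=1,\qquad \partial_ix_j=0\quad(j\ne i,i+1),\qquad
\partial_i(fg)=\partial_i(f)g+s_i(f)\partial_i(g).
\]
They square to zero, satisfy the braid relations up to sign, and reduce to the usual divided differences modulo two \cite{EKL}.

For $S=\{i_1<\dots<i_k\}\subseteq[n]$ define the homogeneous elements $\ve_r^S$ of degree $r$ by
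\[
E^S=\sum_{r\ge0}\ve_r^S=(1+x_{i_1})(1-x_{i_2})\cdots(1+(-1)^{k-1}x_{i_k}),
\]
and put $\ve_r=\ve_r^{[n]}$. The ring of odd symmetric polynomials is $\osym_n=\bigcap_i\ker\partial_i$. It has a basis of products of the $\ve_r$ indexed by partitions with parts at most $n$ \cite[Section 2]{EKL}. The smallest monomial of $\ve_r$ is $x_1\cdots x_r$, so by triangularity the order of the factors may be chosen freely. We use the basis $\ve_1^{c_1}\cdots\ve_n^{c_n}$. We write $\osym_n^+$ for the part of positive degree.

\subsection{Hecke operators and intertwiners}

The algebra $\HH=\Ho$ is generated over $\Z$ by $T_1,\dots,T_{n-1}$, subject to the braid relations and $(T_i-1)^2=0$. Set
\[
u_i=x_i-x_{i+1},\qquad y_i=x_i^2 .
\]
The $y_i$ are central, $s_i(u_i)=u_i$, and $u_i^2=y_i+y_{i+1}$. By \cite[Proposition 2.2]{LR}, $\HH$ acts on $\opol_n$ by
\[
T_i=1+u_i\partial_i,\qquad T_i^{-1}=1-u_i\partial_i .
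\]
Modulo two, $T_i$ is the transposition $s_i$. An element of $\opol_n$ regarded as an operator always acts by left multiplication.

\begin{lem}\label{lem-calc}\hfill
\begin{enumerate}
\item The fixed space of $T_i$ is $\ker\partial_i$. If $\partial_ig=0$, then $T_i(gf)=gT_i(f)$ and $T_i(fg)=T_i(f)g$.
\item As operators, $y_{i+1}=-T_i^{-1}y_iT_i^{-1}$, and $T_ic-s_i(c)T_i\in\Z[y]$ for all $c\in\Z[y]=\Z[y_1,\dots,y_n]$.
\item The operator $\tau_i=2y_i-(y_i-y_{i+1})T_i$ is given by $\tau_i(f)=u_is_i(f)u_i$. Consequently
\[
\tau_ic=s_i(c)\tau_i\quad(c\in\Z[y]),\qquad \tau_i^2=(y_i+y_{i+1})^2,\qquad
\tau_i(f)\tau_i(g)=\tau_i(1)\tau_i(fg).
\]
\end{enumerate}
\end{lem}

\begin{proof}
We have $\partial_iy_i=u_i=-\partial_iy_{i+1}$. Expanding both sides of $\partial_i(y_if)=\partial_i(fy_i)$ gives
\begin{equation}\label{eq-divided}
(y_i-y_{i+1})\partial_if=u_if-s_i(f)u_i .
\end{equation}
If $\partial_ig=0$, then $u_ig=s_i(g)u_i$, and applying $s_i$ gives $u_is_i(g)=gu_i$. Part (1) now follows from the Leibniz rule and the fact that $\opol_n$ is a domain.

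The Leibniz rule also gives $T_i(y_{i+1}f)=-y_iT_i^{-1}f$ and $T_ic=s_i(c)T_i+(c-s_i(c))+u_i\partial_i(c)$. By \eqref{eq-divided},
\begin{equation}\label{eq-dy}
u_i\partial_i(c)=(y_i+y_{i+1})\frac{c-s_i(c)}{y_i-y_{i+1}}\qquad(c\in\Z[y]),
\end{equation}
which proves (2). For (3), multiply \eqref{eq-divided} on the left by $u_i$.
\end{proof}

The $\tau_i$ are the usual intertwiners of the affine Hecke algebra generated by $\HH$ and the $y_i$, compare \cite{Lu}. The next lemma is \cite[Lemma 3.1]{LR}.

\begin{lem}\label{lem-subsets}
For fixed $k$ and $r$, the span of the $\ve_r^S$ with $|S|=k$ is an $\HH$-module, generated by $\ve_r^{[k]}$.
\end{lem}

\begin{proof}
Lemma~\ref{lem-calc}(1) lets us ignore the factors of $E^S$ that involve neither $x_i$ nor $x_{i+1}$. Since $\partial_i$ kills $u_i$ and $x_ix_{i+1}$, the operator $T_i$ fixes $E^S$ unless $S$ contains exactly one of $i,i+1$. In the remaining cases use $T_ix_{i+1}=x_i$, $T_ix_i=2x_i-x_{i+1}$ and $T_i^{-1}x_i=x_{i+1}$.
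\end{proof}

\subsection{The ring $\A_n$}

Recall that $\A_n$ is generated by the operators $T_1,\dots,T_{n-1}$ and $x_1$. It commutes with right multiplication by $\osym_n$, and it contains $\Z[y]$ by Lemma~\ref{lem-calc}(2). For $k\le n$, the subring $\A_k$ satisfies $\alpha(fg)=\alpha(f)g$ whenever $f\in\opol_k$ and $g$ involves only $x_{k+1},\dots,x_n$. Modulo two, $\A_n$ acts through all permutations of the variables and all multiplication operators.

\begin{lem}\label{lem-cyclic}
We have $\A_n\cdot1=\opol_n$. Hence $\opol_k\cdot c\subseteq\A_n\cdot c$ for all $c\in\osym_k$ and $k\le n$.
\end{lem}

\begin{proof}
The case $n=1$ is clear. By induction $\A_n\cdot 1$ contains $x_{n-1}$, and hence $x_n=T_{n-1}^{-1}x_{n-1}$. Using $y_n$, it contains every $x_n^j$. Therefore it contains $\A_{n-1}\cdot x_n^j=\opol_{n-1}x_n^j$.
\end{proof}

\section{The odd Garsia--Procesi module}

\subsection{The odd Tanisaki submodule}

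\begin{defn}
Let $\OC_\lambda$ be the set of all $\ve_r^S$ with $S\subseteq[n]$ and $r>d_\lambda(n-|S|)$. Put $OI_\lambda=\opol_n\cdot\OC_\lambda$, $OJ_\lambda=\A_n\cdot\OC_\lambda$ and $OR_\lambda=\opol_n/OJ_\lambda$.
\end{defn}

Apart from zero elements, $\OC_\lambda$ is the set used in \cite{LR}: our $d_\lambda(n-k)$ is their $k-\delta_k(\lambda)$. By Lemma~\ref{lem-subsets}, $OJ_\lambda$ is generated over $\A_n$ by the elements $\ve_r^{[k]}$ of $\OC_\lambda$. By Lemma~\ref{lem-cyclic},
\begin{equation}\label{eq-contains}
\opol_k\,\ve_r^{[k]}\subseteq OJ_\lambda\quad\text{for }r>d_\lambda(n-k),\qquad\text{and so}\qquad \opol_n\osym_n^+\subseteq OJ_\lambda .
\end{equation}

For $\lambda=(1^n)$ the only nonzero generators are the $\ve_r$, so $OR_{(1^n)}=\opol_n/\opol_n\osym_n^+=OH(X)$. If $\lambda\trianglelefteq\mu$, then $d_\mu\le d_\lambda$ and $OJ_\lambda\subseteq OJ_\mu$. This proves Theorem~A(2). Both $OI_\lambda$ and $OJ_\lambda$ reduce modulo two to the Tanisaki ideal, which proves the second statement of Theorem~A(1).

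\begin{lem}\label{lem-leftsym}
$OJ_\lambda$ is stable under left multiplication by $\osym_n$.
\end{lem}

\begin{proof}
Let $\osym_{k,n-k}=\bigcap_{i\ne k}\ker\partial_i$. It is spanned by the products $c'c''$ with $c'\in\osym_k$ and $c''$ odd symmetric in $x_{k+1},\dots,x_n$. Each homogeneous $c''$ is obtained from a homogeneous $c\in\osym_n$ by setting $x_1=\dots=x_k=0$. Then $c-c''\in\osym_{k,n-k}$ has smaller degree than $c''$ in the last $n-k$ variables. Induction on this degree gives
\begin{equation}\label{eq-parabolic}
\osym_{k,n-k}=\osym_k\cdot\osym_n .
\end{equation}

Let $N=\{f\in OJ_\lambda\mid\osym_nf\subseteq OJ_\lambda\}$. It is stable under $\HH$ by Lemma~\ref{lem-calc}(1). It is stable under $x_1$, because $\osym_nx_1\subseteq\Z[x_1]\osym_n$ by \eqref{eq-parabolic} with $k=1$. It remains to show that $N$ contains the generators $\ve_r^{[k]}$.

Consider the ring homomorphism $\osym_k\to\osym_{r-1}$ that sets $x_r,\dots,x_k$ to zero. In terms of our basis, its kernel is $\sum_{r'\ge r}\osym_k\ve_{r'}^{[k]}$. So this sum is a two-sided ideal of $\osym_k$. Using \eqref{eq-parabolic} and \eqref{eq-contains},
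\[
\osym_n\ve_r^{[k]}\subseteq\osym_k\,\ve_r^{[k]}\,\osym_{k,n-k}
\subseteq\sum_{r'\ge r}\osym_k\ve_{r'}^{[k]}+\opol_n\osym_n^+\subseteq OJ_\lambda .\qedhere
\]
\end{proof}

\subsection{A spanning set}

For $1\le i\le h(\lambda)$, let $\lambda^{(i)}$ be the partition obtained by subtracting one from $\lambda_i$ and sorting. The Garsia--Procesi exponents are defined by $\B((1))=\{(0)\}$ and
\[
a\in\B(\lambda)\iff a_n<h(\lambda)\ \text{ and }\ (a_1,\dots,a_{n-1})\in\B(\lambda^{(a_n+1)}).
\]
There are $\binom n\lambda=n!/\prod_j\lambda_j!$ of them. For a subgroup $N\subseteq\opol_n$ put
\[
N_{(i)}=\{g\in\opol_{n-1}\mid gx_n^i\in N+\opol_nx_n^{i+1}\}.
\]
The following is the recursion of \cite{Tan,GP}. For $OI_\lambda$ it is contained in \cite[Section 3.2]{LR}.

\begin{lem}\label{lem-recursion}
Let $N_\lambda$ denote either $OI_\lambda$ or $OJ_\lambda$. Then $(N_\lambda)_{(i)}\supseteq N_{\lambda^{(i+1)}}$ for $i<h(\lambda)$, and $(N_\lambda)_{(i)}=\opol_{n-1}$ for $i\ge h(\lambda)$.
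\end{lem}

\begin{proof}
The group $(OI_\lambda)_{(i)}$ is a left ideal and $(OJ_\lambda)_{(i)}$ is an $\A_{n-1}$-module, so it is enough to treat generators. Let $S\subseteq[n-1]$ have $k$ elements and put $m=n-1-k$. In the case of $OJ_\lambda$ we may and do take $S=[k]$. We claim that
\begin{equation}\label{eq-promote}
\ve_r^Sx_n^j\equiv\pm\ve_{r-1}^Sx_n^{j+1}\pmod{N_\lambda}\qquad\text{for }r>d_\lambda(m),\ j\ge0 .
\end{equation}
For $OI_\lambda$, expand $x_n^j\ve_r^{S\cup\{n\}}$. For $OJ_\lambda$ and $j\in\{0,1\}$, \eqref{eq-contains} gives
\[
x_{k+1}^j\ve_r^{[k+1]}=\pm\ve_r^{[k]}x_{k+1}^j\pm\ve_{r-1}^{[k]}x_{k+1}^{j+1}\in OJ_\lambda .
\]
Apply $T_{n-1}^{-1}\cdots T_{k+1}^{-1}$, using $T_i^{-1}(x_i)=x_{i+1}$ and $T_i^{-1}(x_i^2)=-x_{i+1}^2$. This proves \eqref{eq-promote} for $j=0,1$, and multiplication by $y_n$ gives all $j$.

If $i\ge h(\lambda)$, take $S=[n-1]$. Then \eqref{eq-promote} gives $x_n^i\equiv\pm\ve_i^{[n-1]}$, which is a generator because $d_\lambda(1)=h(\lambda)-1$. So $1\in(N_\lambda)_{(i)}$, and the second assertion follows.

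Now let $i<h(\lambda)$ and $r>d_{\lambda^{(i+1)}}(m)$. If $r>d_\lambda(m)$, then \eqref{eq-promote} shows that $\ve_r^S\in(N_\lambda)_{(i)}$. Otherwise $r=d_\lambda(m)$ and $\lambda_{i+1}\le m$. In that case at most $i$ parts of $\lambda$ exceed $m$, so $d_\lambda(m+1)\le r+i-1$. Applying \eqref{eq-promote} $i$ times gives $\ve_r^Sx_n^i\equiv\pm\ve_{r+i}^S$, which is a generator.
\end{proof}

\begin{cor}\label{cor-span}
Modulo either $OI_\lambda$ or $OJ_\lambda$, each monomial $x^b$ is an integral combination of monomials $x^a\ge x^b$ of the same degree with $a\in\B(\lambda)$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem-recursion} and induction on $n$, each $x^b$ with $b\notin\B(\lambda)$ is the smallest term of a homogeneous element of $N_\lambda$. There are only finitely many monomials in each degree.
\end{proof}

\subsection{Deforming one row}\label{sec-deform}

Suppose that $\lambda$ has at least two parts. Let $l$ be its last part, let $\mu$ consist of the other parts, and put $p=n-l$. Adjoin to $\opol_n$ a central variable $z$ of degree one, and extend all operators $\Z[z]$-linearly.

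Define a linear map $\phi$ from skew polynomials in $x_{p+1},\dots,x_n$ to $\Z[z]$ by
\[
\phi(x_{p+1}^{b_1}\cdots x_n^{b_l})=\prod_{j=1}^l(-1)^{(j-1)\lfloor b_j/2\rfloor}z^{b_j}.
\]

\begin{lem}\label{lem-phi}
We have $\phi(x_{p+1}g)=z\phi(g)$, $\phi(y_{p+j}g)=(-1)^{j-1}z^2\phi(g)$, and $\phi(T_ig)=\phi(g)$ for $i>p$.
\end{lem}

\begin{proof}
The first two formulas are clear. For the third, Lemma~\ref{lem-calc}(1) and the product form of $\phi$ reduce us to $g=cb$, where $c\in\Z[y_i,y_{i+1}]$ and $b\in\{1,x_i,x_{i+1},x_ix_{i+1}\}$. Then
\[
(T_i-1)g=u_i\partial_i(c)\,b+s_i(c)\,u_i\partial_i(b).
\]
By \eqref{eq-dy} the first term is a multiple of $y_i+y_{i+1}$, so $\phi$ kills it. In the second term $u_i\partial_i(b)$ is $0$ or $u_i$, and $\phi(u_i)=0$.
\end{proof}

Let $W=OR_\mu\otimes\Z[z]$, and define a surjective, graded, $\Z[z]$-linear map
\[
\Phi\colon\opol_n[z]\to W,\qquad \Phi(fg)=(f+OJ_\mu)\otimes\phi(g),
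\]
where $f\in\opol_p$ and $g$ involves only $x_{p+1},\dots,x_n$. Put
\[
Z=\ker\Phi,\qquad L=\{F\in\opol_n[z]\mid\HH F\subseteq Z\}.
\]
By Lemmas~\ref{lem-leftsym} and~\ref{lem-phi}, $Z$ is stable under
\begin{equation}\label{eq-Zstable}
T_i\ (i\ne p),\qquad \Z[y],\qquad x_1,\qquad \osym_p,\qquad x_{p+1}.
\end{equation}
For the last of these, note that $x_{p+1}fg=\bar fx_{p+1}g$ and that $OJ_\mu$ is graded.

\begin{prop}\label{prop-stable}
$L$ is an $\A_n$-submodule of $\opol_n[z]$.
\end{prop}

\begin{proof}
We must show that $\HH x_1L\subseteq Z$. Let $\HH'$ be generated by the $T_i$ with $i\neq p$, and $\HH''$ by the $T_i$ with $i\ge2$. There are two double cosets of the corresponding Young subgroups, so
\[
\HH=\HH'\HH''+\HH'\,T_p\cdots T_1\,\HH''.
\]
Since $\HH''$ commutes with $x_1$ and preserves $L$, \eqref{eq-Zstable} gives $\HH'\HH''x_1L\subseteq Z$. It remains to prove that $T_p\cdots T_1(x_1F)\in Z$ for $F\in L$.

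Put $y=y_{p+1}$, $c_\pm=\prod_{i\le p}(y_i\pm y)$ and $\tau=\tau_p\cdots\tau_1$. By Lemma~\ref{lem-calc}(2), $\tau$ equals $\pm c_-T_p\cdots T_1$ plus a combination of proper subwords of $T_p\cdots T_1$ with left coefficients in $\Z[y_1,\dots,y_n]$. A subword omitting $T_j$ lies in $\HH'\HH''$, because its letters below $j$ commute with its letters above $j$. Therefore
\begin{equation}\label{eq-tau1}
\tau(F)\in Z,\qquad\tau(x_1F)\equiv\pm c_-T_p\cdots T_1(x_1F)\pmod Z .
\end{equation}
The identity $\tau_i(f)\tau_i(g)=\tau_i(1)\tau_i(fg)$ passes to composites of such operators, and $\tau(1)=c_+$. Hence
\begin{equation}\label{eq-tau2}
c_+\,\tau(x_1F)=\tau(x_1)\,\tau(F).
\end{equation}

We have $\tau_i(x_i)=2y_{i+1}x_i+(y_i-y_{i+1})x_{i+1}$, and $\tau_i(x_j)=(y_i+y_{i+1})x_j$ for $j<i$. Induction on $p$ gives
\[
\tau(x_1)=c_-x_{p+1}+2y\,\ell,\qquad
\ell=\sum_{j=1}^p\ \prod_{i<j}(y_i-y)\prod_{j<i\le p}(y_i+y)\,x_j .
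\]
We claim that $\partial_j\ell=0$ for $j<p$. The coefficient of each variable other than $x_j,x_{j+1}$ is symmetric in $y_j,y_{j+1}$. The two remaining terms sum to such a symmetric factor times
\[
(y_{j+1}+y)x_j+(y_j-y)x_{j+1}=u_j(y+x_jx_{j+1}),
\]
and $\partial_j$ kills this. So $\ell$ is a polynomial in $y$ with coefficients in $\osym_p$. By \eqref{eq-Zstable}, left multiplication by $\tau(x_1)$ preserves $Z$.

Now \eqref{eq-tau1} and \eqref{eq-tau2} give $c_+c_-T_p\cdots T_1(x_1F)\in Z$. On $W$, each of $c_\pm$ acts as a polynomial in $z$ with coefficients in $\operatorname{End}(OR_\mu)$ and leading term $\pm z^{2p}$. Such an operator is injective, and the proof is complete.
\end{proof}

\begin{prop}\label{prop-relations}
$OJ_\lambda\subseteq L+z\,\opol_n[z]$.
\end{prop}

\begin{proof}
Fix $k$, and put $m=n-k$ and $c=\max(l-m,0)$. Let
\[
G=\prod_{j=k-c+1}^k\bigl(1+(-1)^{j-1}z\bigr).
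\]
For $|S|=k$, let $g_r^S$ be the degree $r$ component of the power series $E^SG^{-1}$. Then $g_r^S\equiv\ve_r^S$ modulo $z$.

Let $S_0=S\cap[p]$. Suppose that $S$ omits $m_0$ elements of $[p]$ and $m_1=m-m_0$ of the other indices. Then
\[
\Phi(E^S)=(E^{S_0}+OJ_\mu)\otimes\prod_{j=|S_0|+1}^k\bigl(1+(-1)^{j-1}z\bigr).
\]
The class of $E^{S_0}$ has no component of degree above $d_\mu(m_0)$. The product has $l-m_1\ge c$ factors, so it is divisible by $G$. Hence $\Phi(E^S)G^{-1}$ has no component of degree above
\[
d_\mu(m_0)+l-m_1-c=\sum_j\min(\mu_j,m_0)+\min(l,m)-m\le d_\lambda(m).
\]
Thus $g_r^S\in Z$ for all $r>d_\lambda(m)$ and all $S$ of size $k$. For fixed $r$ and $k$ the span of these elements is $\HH$-stable, by the proof of Lemma~\ref{lem-subsets}. So they lie in $L$. We have shown that $\OC_\lambda\subseteq L+z\,\opol_n[z]$, and the right side is an $\A_n$-module by Proposition~\ref{prop-stable}.
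\end{proof}

\subsection{The size of $OR_\lambda$}

For $I\subseteq[n-1]$, let $OR_\lambda^I$ be the image of $\bigcap_{i\in I}\ker\partial_i$ in $OR_\lambda$. Let $o_\lambda$ be the number of orbits of a transposition on the words of content $\lambda$.

\begin{thm}\label{thm-basis}
The monomials $x^a$, $a\in\B(\lambda)$, form a $\Z$-basis of $OR_\lambda$. Moreover, $OR_\lambda^{\{i\}}$ has rank at most $o_\lambda$ for each $i$.
\end{thm}

\begin{proof}
We use induction on the number of parts. If $\lambda=(n)$, then $OJ_\lambda$ lies in positive degrees, and $OR_\lambda=\Z$ by Corollary~\ref{cor-span}. Otherwise, keep the notation of Section~\ref{sec-deform} and let $U=\opol_n[z]/L$. By Proposition~\ref{prop-relations}, $U/zU$ is a quotient of $OR_\lambda$. Since $U$ is nonnegatively graded, Corollary~\ref{cor-span} shows that the $x^a$ with $a\in\B(\lambda)$ span $U$ over $\Z[z]$.

Extend scalars to $\Q(z)$. The commuting operators $y_1,\dots,y_n$ act on $U\otimes\Q(z)$, and $\Phi$ induces an equivariant surjection onto $W\otimes\Q(z)$. The latter has dimension $\binom p\mu$. It is a single generalized eigenspace, with eigenvalues
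\[
(\underbrace{0,\dots,0}_{p},\ z^2,-z^2,z^2,\dots).
\]
So this generalized eigenspace of $U\otimes\Q(z)$ has dimension at least $\binom p\mu$. By Lemma~\ref{lem-calc}(3), $\tau_i$ interchanges the $i$th and $(i+1)$st eigenvalues. It is invertible on a generalized eigenspace where exactly one of these two is zero. All $\binom nl$ placements of the zeros therefore occur with the same multiplicity, and
\[
\dim U\otimes\Q(z)\ge\binom nl\binom p\mu=\binom n\lambda .
\]
Hence the $x^a$ form a basis of $U$ over $\Z[z]$. It follows that they form a basis of $OR_\lambda$, and that $OR_\lambda=U/zU$.

Let $U^i$ be the image of $(\ker\partial_i)[z]$ in $U$. As $U$ is free, elements that are independent over $\Z$ in $U/zU$ are independent over $\Z[z]$ in $U$. So it suffices to bound the rank of $U^i$ over $\Z[z]$.

Let $w$ run over the minimal representatives of the double cosets $(S_p\times S_l)\backslash S_n/\langle s_i\rangle$. An element $F$ fixed by $T_i$ lies in $L$ if and only if $\Phi(T_wF)=0$ for all these $w$. Thus $U^i$ embeds in a sum of copies of $W$, one for each $w$. The double cosets correspond to the $l$-element subsets $w^{-1}\{p+1,\dots,n\}$, taken up to the action of $s_i$. If this subset avoids $i$ and $i+1$, then $T_wT_i=T_jT_w$ with $j=w(i)<p$. In that case $T_wF$ is fixed by $T_j$, and $\Phi(T_wF)\in OR_\mu^{\{j\}}\otimes\Z[z]$. By induction, the rank of $U^i$ is at most
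\[
\binom{n-2}{l}o_\mu+\left(\binom{n-2}{l-1}+\binom{n-2}{l-2}\right)\binom p\mu .
\]
This number is $o_\lambda$, as one sees by sorting words according to the positions of the $l$ copies of the largest letter.
\end{proof}

This completes the proof of Theorem~A(1).

\section{Identification of the graded components of $OR_\lambda$}

\subsection{Specht modules and the Schur algebra}

For $I\subseteq[n-1]$, let $\nu(I)$ be the composition of $n$ whose Young subgroup is generated by the $s_i$ with $i\in I$. Let
\[
M^I=\HH\Big/\sum_{i\in I}\HH(T_i-1)
\]
be the corresponding permutation module. Then $\Hom_\HH(M^I,V)$ is the set of vectors of $V$ fixed by all $T_i$ with $i\in I$.

Let $\Sch=\bigoplus_{I,J}\Hom_\HH(M^I,M^J)$ be the $q$-Schur algebra at $q=-1$. We order its product so that $\bigoplus_I\Hom_\HH(M^I,V)$ is a left $\Sch$-module under precomposition. Let $1_I$ be the identity of $M^I$, and write $F_I=1_IF$ for a left $\Sch$-module $F$. Then $F_\emptyset$ is an $\HH$-module. For $J\subseteq I$, the projection $M^J\to M^I$ induces a map $F_I\to F_J$.

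We use the semistandard basis theorem \cite[Chapter 4]{Mat}, which holds over $\Z$. (The generators in \cite{Mat} are our $-T_i$, and we use left modules.) It provides the following.

\begin{enumerate}
\item[(S1)] $\Sch$ has a chain of two-sided ideals whose successive quotients are the bimodules $\Delta^\mu\otimes_\Z\Delta_\mu$, one for each partition $\mu$ of $n$. Here $\Delta^\mu$ and $\Delta_\mu$ are the left and right Weyl modules, and both are free over $\Z$. If $\mu\triangleright\rho$, then $\mu$ occurs lower in the chain than $\rho$.
\item[(S2)] $\Delta^\mu_\emptyset$ is the Specht module $S^\mu$, with its Murphy basis $v_\fs$ indexed by the standard tableaux of shape $\mu$. It is generated by $v_{\ft^\mu}$, where $\ft^\mu$ is the row-filled tableau.
\item[(S3)] $\Delta^\mu_I$ has a basis indexed by the semistandard tableaux $\mathsf T$ of shape $\mu$ and content $\nu(I)$. The map $\Delta^\mu_I\to S^\mu$ sends the element indexed by $\mathsf T$ to $\sum v_\fs$. The sum is over the standard $\fs$ that become $\mathsf T$ when each entry is replaced by the number of its block in $\nu(I)$.
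\end{enumerate}

Over a field, $S^\mu$ becomes the Specht module considered in \cite{LR}.

\subsection{A criterion for Specht filtrations}

\begin{defn}
A left $\Sch$-module $F$ is \emph{adapted} if $F_\emptyset$ has a finite $\Z$-basis, with a subset $\asc(b)\subseteq[n-1]$ attached to each basis element $b$, such that the following holds. For every $I$, the map $F_I\to F_\emptyset$ is injective, and its image is spanned by those $b$ with $\asc(b)\cap I=\emptyset$.
\end{defn}

\begin{lem}\label{lem-weyl}
The Weyl module $\Delta^\mu$ is adapted. The number of its basis elements with $I\subseteq\asc(b)$ is the Kostka number $K_{\mu'\nu(I)}$.
\end{lem}

\begin{proof}
For a standard tableau $\fs$, let $A$ be the set of $i$ such that $i+1$ lies in a lower row than $i$. Replacing entries by their block numbers in $\nu([n-1]\setminus A)$ gives a semistandard tableau. Let $b_\fs\in S^\mu$ be the corresponding sum in (S3), and put $\asc(b_\fs)=A$.

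Record a standard tableau by the sequence of rows containing $1,\dots,n$. The sequence of $\fs$ weakly decreases on each block. The other tableaux occurring in $b_\fs$ come from rearranging it within blocks, so their sequences are lexicographically smaller. Hence the $b_\fs$ form a basis of $S^\mu$.

The sums in (S3) have disjoint nonempty supports, so $\Delta^\mu_I\to S^\mu$ is injective, with image of rank $K_{\mu\nu(I)}$. This image contains all $b_\fs$ with $\asc(b_\fs)\cap I=\emptyset$. By standardization there are $K_{\mu\nu(I)}$ of these. They span a direct summand of $S^\mu$, and so they span the image. The last assertion follows by transposing tableaux.
\end{proof}

The proof of the next result combines two known ideas. One is the resolution of exterior powers by tensor products of divided powers, compare \cite{Ak}. The other is Ringel's method of detecting standard filtrations with tilting modules \cite{Ri}.

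\begin{prop}\label{prop-criterion}
An adapted module $F$ has a filtration by Weyl modules. The numbers $c_\mu$ of factors $\Delta^\mu$ are determined by
\begin{equation}\label{eq-mult}
\sum_\mu c_\mu K_{\mu'\nu(I)}=\#\{b\mid I\subseteq\asc(b)\}\qquad(I\subseteq[n-1]).
\end{equation}
In particular, $F_\emptyset$ has a Specht filtration with $c_\mu$ factors $S^\mu$.
\end{prop}

\begin{proof}
For any left $\Sch$-module $F$, let $C^I(F)$ be the chain complex with
\[
C^I_k(F)=\bigoplus_{J\subseteq I,\ |J|=k}F_J .
\]
Its differential is the alternating sum of the maps $F_J\to F_{J\setminus\{j\}}$. This construction is exact in $F$. Also $C^I(F)=C^I(\Sch)\otimes_\Sch F$, and $C^I(\Sch)$ is a complex of projective right modules.

If $F$ is adapted, then $C^I(F)$ is the direct sum over $b$ of the augmented chain complexes of the simplices with vertex sets $I\setminus\asc(b)$. So its homology is concentrated in degree zero, where it is free of rank $\#\{b\mid I\subseteq\asc(b)\}$.

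Apply this to the Weyl modules in (S1), using Lemma~\ref{lem-weyl}. We find that $C^I(\Sch)$ is a projective resolution of the right module $\Lambda^I=H_0C^I(\Sch)$. We also find that $\Lambda^I$ has a filtration with quotients $\Delta_\mu^{\oplus K_{\mu'\nu(I)}}$, in the order of (S1). For a partition $\rho$, choose $I$ with $\nu(I)=\rho'$. The number $K_{\mu'\rho'}$ vanishes unless $\mu\trianglelefteq\rho$, and equals one for $\mu=\rho$. So there is an exact sequence
\[
0\to\Delta_\rho\to\Lambda^I\to Q\to0
\]
in which $Q$ is filtered by modules $\Delta_\mu$ with $\mu\triangleleft\rho$.

Now let $F$ be adapted. Then $\Tor_k^\Sch(\Lambda^I,F)=H_kC^I(F)$ vanishes for $k>0$, and is free abelian of finite rank for $k=0$. By induction on the dominance order, the exact sequence gives $\Tor_k^\Sch(\Delta_\rho,F)=0$ for $k>0$. It also shows that $\Delta_\rho\otimes_\Sch F$ embeds in $\Lambda^I\otimes_\Sch F$. Hence $\Delta_\rho\otimes_\Sch F$ is free abelian, say of rank $c_\rho$.

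By this vanishing, tensoring the chain (S1) with $F$ gives a filtration of $F$ with quotients
\[
\Delta^\mu\otimes_\Z(\Delta_\mu\otimes_\Sch F)\cong(\Delta^\mu)^{\oplus c_\mu}.
\]
Computing the rank of $H_0C^I(F)$ from this filtration gives \eqref{eq-mult}. These equations determine the $c_\mu$, because the Kostka matrix is unitriangular.
\end{proof}

\subsection{An adapted basis of $OR_\lambda$}

For an exponent vector $a$, put $\asc(a)=\{i\mid a_i<a_{i+1}\}$ and $|a|=\sum_ia_i$.

\begin{lem}\label{lem-count}
For every $I\subseteq[n-1]$,
\[
\sum_{a\in\B(\lambda),\ I\subseteq\asc(a)}t^{|a|}=\sum_\mu\widetilde K_{\mu\lambda}(t)\,K_{\mu'\nu(I)} .
\]
\end{lem}

\begin{proof}
The right side is $\langle\widetilde H_\lambda,e_{\nu(I)}\rangle$, where $\widetilde H_\lambda=\sum_\mu\widetilde K_{\mu\lambda}(t)s_\mu$. The functions $\sum_\mu K_{\mu\lambda}(t)s_\mu$ form the basis dual to the Hall--Littlewood functions $P_\lambda$. By the Pieri rule \cite[III.(3.2)]{Mac}, the coefficient of $P_\lambda$ in $e_rP_\rho$ is $\prod_i\binom{\lambda'_i-\lambda'_{i+1}}{\lambda'_i-\rho'_i}_t$ for $|\rho|=n-r$. Dualizing and inverting $t$ gives
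\begin{equation}\label{eq-pieri}
e_r^\perp\widetilde H_\lambda=\sum_{J\subseteq[h(\lambda)],\ |J|=r}t^{\sum_{j\in J}(j-1)}\,\widetilde H_{\lambda-J}.
\end{equation}
Here $\lambda-J$ is obtained by subtracting one from the parts indexed by $J$ and sorting. Indeed, the sets $J$ with $\lambda-J=\rho$ are obtained by choosing $\lambda'_i-\rho'_i$ of the rows of length $i$, for each $i$. The largest exponent of $t$ among them is $n(\lambda)-n(\rho)$.

Let $r$ be the last part of $\nu(I)$. Suppose that $a_{n-r+1}<\dots<a_n$, and put $J=\{a_{n-r+1}+1,\dots,a_n+1\}$. Passing from $\lambda$ to $\lambda^{(j)}$ does not change the first $j-1$ parts. Hence $a\in\B(\lambda)$ if and only if $J\subseteq[h(\lambda)]$ and $(a_1,\dots,a_{n-r})\in\B(\lambda-J)$. So the left side also satisfies the recursion \eqref{eq-pieri}, and the lemma follows by induction on the number of parts of $\nu(I)$.
\end{proof}

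Cut an exponent vector $a$ at its ascents into weakly decreasing runs. For each run, take a product of odd elementary symmetric polynomials in the variables of that run whose smallest monomial has the run as its exponent vector. Multiply these products together, and adjust the sign. The result is a homogeneous element $\mathsf e_a$ with
\begin{equation}\label{eq-ea}
\mathsf e_a=x^a+\text{larger monomials},\qquad\partial_i\mathsf e_a=0\quad\text{for }i\notin\asc(a).
\end{equation}
As $a$ ranges over all exponent vectors, the $\mathsf e_a$ form a basis of $\opol_n$.

\begin{prop}\label{prop-adapted}
The $\mathsf e_a$ with $a\in\B(\lambda)$ form a basis of $OR_\lambda$. For every $I$, those with $\asc(a)\cap I=\emptyset$ form a basis of $OR_\lambda^I$.
\end{prop}

\begin{proof}
The first statement follows from \eqref{eq-ea}, Corollary~\ref{cor-span} and Theorem~\ref{thm-basis}.

At $t=1$, the function $\widetilde H_\lambda$ is the Frobenius characteristic of the action of $S_n$ on words of content $\lambda$. So by Lemma~\ref{lem-count}, the number of $a\in\B(\lambda)$ with $i\in\asc(a)$ is the number of two-element orbits of $s_i$ on these words. Hence exactly $o_\lambda$ elements $a\in\B(\lambda)$ satisfy $i\notin\asc(a)$. The corresponding $\mathsf e_a$ span a direct summand of $OR_\lambda$ contained in $OR_\lambda^{\{i\}}$. By the rank bound in Theorem~\ref{thm-basis}, they span $OR_\lambda^{\{i\}}$.

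For general $I$, the group $OR_\lambda^I$ contains the $\mathsf e_a$ with $\asc(a)\cap I=\emptyset$. It is contained in $\bigcap_{i\in I}OR_\lambda^{\{i\}}$, which these same elements span.
\end{proof}

\subsection{Main theorem}

For a standard tableau $\ft$ of shape $\lambda$, let $m^\ft=x^a$, where $a_j+1$ is the row containing $j$. Then $a\in\B(\lambda)$ and $|a|=n(\lambda)$. Put $m^\lambda=m^{\ft^\lambda}$. The following theorem contains parts (3) and (4) of Theorem~A.

\begin{thm}\label{thm-main}
The sum $\bigoplus_IOR_\lambda^I$ is a graded $\Sch$-module. Its degree $k$ component has a Weyl filtration in which the multiplicity of $\Delta^\mu$ is the coefficient of $t^k$ in $\widetilde K_{\mu\lambda}(t)$. The degree $k$ component of $OR_\lambda$ has a Specht filtration with the same multiplicities. In the top degree $n(\lambda)$ there is an isomorphism $S^\lambda\to OR_\lambda^{\mathrm{top}}$ sending $v_{\ft^\lambda}$ to $m^\lambda$.
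\end{thm}

\begin{proof}
By Lemma~\ref{lem-calc}(1), the sum is the image of the homomorphism of $\Sch$-modules
\[
\bigoplus_I\Hom_\HH(M^I,\opol_n)\to\bigoplus_I\Hom_\HH(M^I,OR_\lambda).
\]
Each of its graded components is adapted, by Proposition~\ref{prop-adapted}. Proposition~\ref{prop-criterion} gives the filtrations, and comparing \eqref{eq-mult} with Lemma~\ref{lem-count} gives the multiplicities.

Since $K_{\mu\lambda}(0)=\delta_{\mu\lambda}$, the top degree is $n(\lambda)$, and the $\Sch$-module in that degree is $\Delta^\lambda$. Choose $I$ with $\nu(I)=\lambda$. By (S3), the top component of $OR_\lambda^I$ is identified with $\Z v_{\ft^\lambda}$. It contains $m^\lambda$, because $\partial_i(x_ix_{i+1})=0$. As $m^\lambda$ belongs to a basis of $OR_\lambda$, it corresponds to $\pm v_{\ft^\lambda}$. We change the sign of the isomorphism if necessary.
\end{proof}

\begin{rem}
At $q=-1$ the multiplicities in a Specht filtration can depend on the filtration; for example $S^{(2)}\cong S^{(1,1)}$. The multiplicities in a Weyl filtration do not. In this sense Theorem~\ref{thm-main} recovers $\widetilde K_{\mu\lambda}(t)$ from the quotient map $\opol_n\to OR_\lambda$.
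\end{rem}

\section{Comparison with the odd Tanisaki ideal}

\subsection{An intrinsic description of $OJ_\lambda$}

Divide $[n]$ into consecutive blocks of sizes $\lambda'_1,\lambda'_2,\dots$. Fix a reduced word for the longest element $w$ of the corresponding Young subgroup. Its length is $n(\lambda)$. Let $D(f)\in\Z$ be the constant term of $\partial_wf$. The next result is an odd form of the description of $H(X^\lambda)$ by harmonic polynomials due to Bergeron and Garsia \cite{BG}. It characterizes $OJ_\lambda$ without reference to generators.

\begin{prop}\label{prop-dual}
$OJ_\lambda$ is the largest $\A_n$-submodule of $\opol_n$ on which $D$ vanishes.
\end{prop}

\begin{proof}
Choose $I$ with $\nu(I)=\lambda'$. The functional $D$ is supported in degree $n(\lambda)$, and it kills $Y=\sum_{i\in I}\ker\partial_i$. By \eqref{eq-ea}, $\opol_n/Y$ is spanned by the $\mathsf e_a$ with $a$ strictly increasing on each block. There is only one such $a$ with $|a|=n(\lambda)$, so $\opol_n/Y$ is cyclic in that degree. It surjects onto the top component of $OR_\lambda/\sum_{i\in I}OR_\lambda^{\{i\}}$. That component is free of rank $K_{\lambda'\lambda'}=1$, by Lemma~\ref{lem-count} and Proposition~\ref{prop-adapted}. The surjection is therefore an isomorphism. So $OJ_\lambda\subseteq Y$ in degree $n(\lambda)$, and $D(OJ_\lambda)=0$.

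It remains to show that $D(\A_nf)\ne0$ for each nonzero combination $f$ of the monomials $x^a$, $a\in\B(\lambda)$. After dividing by a power of two, we may assume that $f$ has an odd coefficient. Let $x^a$ be the smallest monomial with an odd coefficient.

Follow the recursion defining $\B(\lambda)$, and label by $j$ the box of the diagram that disappears at the step using $a_j$. This gives a standard tableau $\ft$ in which $j$ lies in row $a_j+1$ or lower. So $x^a$ divides $m^\ft$. Choose $\alpha\in\A_n$ that acts modulo two as multiplication by $m^\ft/x^a$, followed by a permutation carrying the columns of $\ft$ to the blocks.

Modulo two, $D$ is nonzero exactly on the monomials whose exponents on each block are a permutation of $0,1,2,\dots$. Among the monomials with this property on each column of $\ft$, the largest is $m^\ft$. It is also the smallest monomial of $(m^\ft/x^a)f$ modulo two. Hence $D(\alpha f)$ is odd.
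\end{proof}

\begin{cor}\label{cor-equal}
If $OI_\lambda$ is stable under $\HH$, then $OI_\lambda=OJ_\lambda$.
\end{cor}

\begin{proof}
In this case $OI_\lambda$ is an $\A_n$-module containing $OJ_\lambda$, so it suffices to show that $D(OI_\lambda)=0$. A generator $\ve_r^S$ is a signed sum of products $\prod_j\ve_{r_j}^{S_j}$, where $S_j$ is the part of $S$ in the $j$th block. Put $m=n-|S|$. At most $m$ blocks are not contained in $S$, and together they contain at most $\lambda'_1+\dots+\lambda'_m-m<r$ elements of $S$. So each nonzero product has a factor $\ve_{r_j}^{S_j}$ with $r_j>0$ and $S_j$ a whole block. Up to sign, we may move this factor to the right. Right multiplication by it commutes with $\partial_w$. Thus $\partial_w(f\ve_r^S)$ has no constant term, for any $f$.
\end{proof}

\subsection{Partitions with $\lambda_3\le1$}

\begin{prop}\label{prop-good}
If $\lambda_3\le1$, then $OI_\lambda$ is stable under $\HH$.
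\end{prop}

\begin{proof}
For a generator $\ve_r^S$ and any $f\in\opol_n$,
\begin{equation}\label{eq-leibniz}
T_i(f\ve_r^S)=T_i(f)\ve_r^S+u_i\,s_i(f)\,\partial_i\ve_r^S .
\end{equation}
We may assume that $S$ contains exactly one of $i,i+1$, since otherwise $\partial_i\ve_r^S=0$. Put $S_0=S\setminus\{i,i+1\}$. Write $E^{S_0}=AC$, where $A$ involves the indices below $i$ and $C$ those above $i+1$. For a suitable sign $\eta$,
\[
E^{S_0\cup\{i\}}=A(1+\eta x_i)\bar C,\qquad
E^{S_0\cup\{i,i+1\}}=AC+\eta u_i\bar AC-x_ix_{i+1}AC .
\]
The first formula, and its analog for $i+1$, give $\partial_i\ve_r^S=\pm\ve_{r-1}^{S_0}$. Let
\[
\mathfrak a=\{g\mid g\,\ve_{r-1}^{S_0}\in OI_\lambda\}.
\]
This left ideal contains $u_i$ by Lemma~\ref{lem-subsets}. By \eqref{eq-leibniz}, we must show that it contains $u_i\opol_n$.

Applying the bar to the first formula shows that the degree $r$ component of $\bar AC$ is $(-1)^r\ve_r^{S_0\cup\{i\}}+\eta x_i\ve_{r-1}^{S_0}$. Since $u_ix_i=x_i^2+x_ix_{i+1}$, the second formula becomes, in degree $r+1$,
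\[
\ve_{r+1}^{S_0\cup\{i,i+1\}}=\ve_{r+1}^{S_0}+(-1)^r\eta\,u_i\,\ve_r^{S_0\cup\{i\}}+x_i^2\,\ve_{r-1}^{S_0}.
\]
Put $m=n-|S|\ge1$. We always have $d_\lambda(m-1)\le d_\lambda(m)+1$. The hypothesis says that $\lambda'_2\le2$, so $d_\lambda(m+1)\le d_\lambda(m)+1$ as well. Thus the first three terms of the last display lie in $OI_\lambda$, and $x_i^2\in\mathfrak a$.

It follows that $\mathfrak a$ contains $x_ix_{i+1}=x_i^2-x_iu_i$ and $x_{i+1}^2=u_i^2-x_i^2$. So $u_if\in\mathfrak a$ for every monomial $f$ involving $x_i$ or $x_{i+1}$. For the other monomials, $u_if=\pm fu_i\in\mathfrak a$.
\end{proof}

\subsection{Partitions containing $(2,2,2)$}

\begin{example}\label{ex-222}
Let $\lambda=(2,2,2)$. The nonzero generators are the $\ve_r$ with $r\ge1$, and the $\ve_r^S$ with $|S|=5$ and $r\ge3$. The identity $\ve_r=\ve_r^{[5]}-\ve_{r-1}^{[5]}x_6$ shows that $x_6^3\equiv\pm\ve_3^{[5]}$ modulo $\opol_6\osym_6^+$. This left ideal is $\HH$-stable, and $T_5\ve_3^{[5]}$ is a combination of generators. Since $\partial_5(x_6^3)=x_5^2-x_5x_6+x_6^2$, we obtain
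\[
g=T_5(x_6^3)=x_5^3-2x_5^2x_6\in OI_\lambda .
\]
Write $\ve_1=v+u_5$, where $v=x_1-x_2+x_3-x_4$. As $v$ anticommutes with $g$, we have $gu_5=g\ve_1+vg\in OI_\lambda$. Now
\[
gu_5=x_5^4+x_5^3x_6+2x_5^2x_6^2,\qquad x_5g=x_5^4-2x_5^3x_6,\qquad x_6g=-x_5^3x_6-2x_5^2x_6^2 .
\]
Therefore
\[
4x_5^2x_6^2=x_5g-3x_6g-gu_5\in OI_\lambda .
\]
In particular $4m^\lambda=4x_3x_4x_5^2x_6^2$ vanishes in $OH(X^\lambda)$. On the other hand, $m^\lambda$ is nonzero there, since it is nonzero modulo two.
\end{example}

\begin{proof}[Proof of Theorem B]
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d) are Proposition~\ref{prop-good}, Corollary~\ref{cor-equal} and Theorem~\ref{thm-basis}.

Suppose that $\lambda_3\ge2$. We claim that $OI_\lambda$ contains a homogeneous element with smallest term $4m^\ft$, for some standard tableau $\ft$ of shape $\lambda$. For $\lambda=(2,2,2)$ this is Example~\ref{ex-222}. Any larger $\lambda$ has a corner, say in row $i+1$, whose removal leaves a partition containing $(2,2,2)$. By induction $OI_{\lambda^{(i+1)}}$ contains such an element $f$. By Lemma~\ref{lem-recursion}, $OI_\lambda$ contains $fx_n^i$ plus terms divisible by $x_n^{i+1}$. Taking the homogeneous component of degree $n(\lambda)$ proves the claim.

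By Corollary~\ref{cor-span}, the degree $n(\lambda)$ component of $OH(X^\lambda)$ is spanned by the $x^a$ with $a\in\B(\lambda)$ and $|a|=n(\lambda)$. Their number is the rank of $S^\lambda$. The same corollary turns the claim into a relation among them in which $m^\ft$ has coefficient $4$. So the dimension is less than the rank of $S^\lambda$ over any field of characteristic other than two. This is still the top degree over every field, because $D$ is surjective and kills $OI_\lambda$. Over $\F_2$ the dimension equals the rank of $S^\lambda$. Hence this component has $2$-torsion, and (d) fails.
\end{proof}

\begin{rem}
Two steps in \cite{LR} break down when $\lambda_3\ge2$. The proof of \cite[Proposition 3.3]{LR} requires the last term of \eqref{eq-leibniz} to lie in $OI_\lambda$, but $u_i$ cannot in general be moved past $s_i(f)$. The proof of \cite[Theorem 3.8]{LR} divides a relation in $OH(X^\lambda)$ by a power of two, which presupposes that there is no $2$-torsion.
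\end{rem}

Finally, one cannot return to left ideals by choosing other generators while keeping the same top degree quotient.

\begin{cor}\label{cor-nogo}
Let $\lambda_3\ge2$. Then $OJ_\lambda$ is not a left ideal. If $N$ is a graded, $\HH$-stable left ideal that agrees with $OJ_\lambda$ in degree $n(\lambda)$, then $\opol_n/N$ has rank greater than $\binom n\lambda$.
\end{cor}

\begin{proof}
If $OJ_\lambda$ were a left ideal, it would contain $OI_\lambda$. This contradicts the top degree ranks in Theorems~A and~B. Next, $N$ is an $\A_n$-module killed by $D$, so $N\subseteq OJ_\lambda$ by Proposition~\ref{prop-dual}. If the two quotients had the same rank, then $OJ_\lambda$ would be the saturation of $N$, and hence a left ideal.
\end{proof}

\end{document}
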